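\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\kk{\mathbf{k}}
\def\m{\mathfrak{m}}
\def\gM{\mathfrak{M}}
\def\gS{\mathfrak{S}}
\def\calM{\mathcal{M}}
\def\calR{\mathcal{R}}
\def\epsilon{\varepsilon}
\def\GL{\mathrm{GL}}
\def\tp{\mathsf{T}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rem}{rem}

\title{Frobenius slopes and tame inertia weights\\
of semi-stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

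\begin{document}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip

\noindent \hrulefill

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ whose
residue field $\kk$ is perfect of characteristic $p$. We write $e$ for its
absolute ramification index and $G_K$ for its absolute Galois group. Our
representations have coefficients in a finite extension $F$ of $\Q_p$.

\medskip

A semi-stable representation $V$ of $G_K$ of dimension $d$ determines three
(weakly) increasing vectors in $\Q^d$. The vector $h$ lists the Hodge--Tate
weights, $\nu$ lists the slopes of Frobenius, and $\iota$ lists the tame
inertia weights of the reduction of $V$, divided by $e$. (When $F \neq \Q_p$
one averages over embeddings; see paragraph \ref{subsec:polygons}.) For
$x \in \R^d$, let $P_x(k)$ be the sum of the $k$ smallest entries of $x$.
Then $P_h$, $P_\nu$ and $P_\iota$ are the Hodge, Newton and tame inertia
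polygons of $V$. We write $x \preceq y$ when $P_x$ lies above $P_y$ and has
the same endpoint. Equivalently, $x$ is a convex combination of permutations
of $y$.

Weak admissibility gives $\nu \preceq h$. Suppose that the Hodge--Tate
weights lie in $[0,r]$ with $er < p-1$. If $e = 1$ and $V$ is crystalline,
then $\iota = h$ by Fontaine and Laffaille \cite{FL}. In general, Caruso and
Savitt proved in \cite{CS} that $\iota \preceq h$. They also showed that
$P_\iota$ follows the other two polygons for as long as these coincide, and
they asked for an unconditional comparison of $\iota$ with $\nu$. More
precisely, they raised two questions. Does the tame inertia polygon always
lie below the Newton polygon? Is this at least true of the Hodge polygon of
$\calM/p\calM$, for $\calM$ a strongly divisible lattice?

The relation between $\iota$ and $h$ has since been studied in depth, because
of its role in Serre's weight conjecture: see Gee--Liu--Savitt \cite{GLS},
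Bartlett \cite{Ba1,Ba2} and, for unramified $K$ and arbitrary weights,
Bhatt--Gee--Kisin \cite{BGK}. These results do not involve $\nu$. The
influence of the slopes on the reduction has mostly been examined in
dimension $2$, for instance in \cite{BLZ,BG}. Fargues \cite{Fa} compares the
Newton polygon of a $p$-divisible group with a Harder--Narasimhan polygon,
but this gives no upper bound for $P_\iota$.

\medskip

Both questions turn out to have a negative answer, already for a crystalline
$\Q_p$-representation of dimension $3$. The first also fails for a
$p$-divisible group of height $6$. Our main result is that the defect is
bounded in terms of $d$ alone.

\begin{theo}
\label{theo:bound}
Let $V$ be semi-stable with Hodge--Tate weights in $[0,r]$, where
$er < p-1$. Then
$$P_\iota(k) \leq P_\nu(k) + k(d-k) \qquad (0 < k < d).$$
If $V$ is crystalline and $e \geq 2$, then
\begin{equation}
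\label{eq:main}
P_\iota(k) < P_\nu(k) + \Big(1 - \frac 1 e\Big)\, k(d-k)
\qquad (0 < k < d).
\end{equation}
\end{theo}

For every $d$ and every $e \geq 2$, the inequalities \eqref{eq:main} are the
only relations between the two polygons:

\begin{theo}
\label{theo:pairs}
Let $e \geq 2$. Let $\iota \in \frac 1 e \Z^d$ and $\nu \in \Q^d$ be
increasing vectors with the same sum which satisfy \eqref{eq:main}. Put
$r = e\iota_d$, and suppose $\iota_1 \geq d-1$ and $er < p-1$. Then $\iota$
and $\nu$ are the invariants of a crystalline representation of $G_K$, for
$K = \Q_p(p^{1/e})$, with Hodge--Tate weights in $[0,r]$.
\end{theo}

\noindent
{\it Remark.} The hypothesis on $\iota_1$ can be achieved by a Tate twist,
and the one on $r$ holds for all large $p$. Letting $e$ grow, we see that the
constant $k(d-k)$ is also the best one valid for all $e$.

\bigskip

We then turn to the three polygons taken together. Set
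$\rho = (0, 1, \ldots, d-1)$. Let $\Sigma$ be the set of triples
$(h,\nu,\iota)$ of increasing vectors of $\R^d$ such that $h - \rho$ is
increasing and nonnegative, and such that there is an increasing
$a \in \R^d$ with
\begin{equation}
\label{eq:triple}
\nu \preceq a + \rho \preceq h
\qquad \text{and} \qquad \iota - a \preceq \rho.
\end{equation}
This is a closed convex polyhedron. We call $V$ \emph{regular} if its
Hodge--Tate weights at each embedding are distinct.

\begin{theo}
\label{theo:triples}
Fix $d$. Consider, for all $p$, $K$ and $F$, the regular semi-stable
representations of dimension $d$ with weights in an interval $[0,r]$ such
that $der < p-1$.
\begin{enumerate}
\item The triple $(h,\nu,\iota)$ of each of them lies in $\Sigma$.
\item The triples of the crystalline ones are dense in $\Sigma$.
\end{enumerate}
\end{theo}

\noindent
{\it Remark.} Thus \eqref{eq:triple} implies every closed condition that the
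three polygons satisfy throughout this range. It says more than the pairwise
comparisons do. For $d = 3$, in the limit where $\nu$ tends to $h$, it gives
$|\iota_2 - h_2| \leq 1$, whereas $\iota \preceq h$ and Theorem
\ref{theo:bound} only give the bound $2$. The representations constructed for
Theorems \ref{theo:pairs} and \ref{theo:triples} have a large coefficient
field, and their weights vary with the embedding. We do not determine the
triples that occur for $F = \Q_p$, or for irregular weights.

\bigskip

The three polygons are controlled by a single matrix $A(u)$, the Frobenius of
a Kisin module: $h$ at the conjugates of a uniformiser $\pi$, $\nu$ at
$u = 0$, and $\iota$ modulo $p$. We compare them by examining $A$ at a fourth
place, the generic point of the circle $|u| = |\pi|$. The monodromy operator
gives a connection there whose size does not depend on $r$. We apply to it
the saturation procedure that G\'erard and Levelt \cite{GL} introduced for
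regular singular points. The resulting lattice is spanned by constant
vectors, and this allows us to carry the information over to characteristic
$p$.

Section \ref{sec:kisin} collects what we need from Kisin's theory. Section
\ref{sec:ineq} proves the inequalities, that is, Theorem \ref{theo:bound} and
the first half of Theorem \ref{theo:triples}. Section \ref{sec:constr}
contains the existence statements. The two counterexamples are written out in
Section \ref{sec:examples}.

\section{Kisin's theory}
\label{sec:kisin}

In this section we define the three invariants for an arbitrary coefficient
field and explain how to find them on a Kisin module. All functors are
contravariant, so that the cyclotomic character has weight and slope $1$. The
valuation $v$ is normalised by $v(p) = 1$, and for $s \in \Q$ we write $p^s$
for an element of valuation $s$. For a vector $x$, we put $|x| = \sum x_i$
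and $z^x = \diag(z^{x_1}, \ldots, z^{x_d})$. A bar denotes reduction modulo
the maximal ideal of the coefficients.

\subsection{Polygons in the presence of coefficients}
\label{subsec:polygons}

\paragraph{Definitions}

The invariants depend only on the restriction to inertia, so we may define
them when $\kk$ is algebraically closed. Let $\O_F$, $\m_F$ and $\F$ be the
ring of integers, maximal ideal and residue field of $F$.

Each embedding $F \to \bar K$ gives an increasing vector of $d$ Hodge--Tate
weights, and $h$ is the average of these vectors. The slopes of the filtered
$(\varphi,N)$-module of $V$ are $d$ numbers, each repeated $[F:\Q_p]$ times.
They form $\nu$.

A Jordan--H\"older factor of the reduction of $V$ is a line over a finite
extension $\F'$ of $\F$. By \cite[\S 1]{Se}, its character can be written
uniquely as
\begin{equation}
\label{eq:char}
\prod_{\sigma : \F' \to \kk} (\sigma^{-1} \circ \omega)^{i_\sigma},
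\qquad 0 \leq i_\sigma \leq p-1, \quad \text{not all equal to } p-1,
\end{equation}
where $\omega$ is the $\kk$-valued character giving the action on a
$(\#\F' - 1)$-th root of a uniformiser. Fix $\tau : \F \to \kk$. Collecting
the $i_\sigma/e$ with $\sigma|_\F = \tau$ over all the factors, we get an
increasing vector $\iota_\tau \in \Q^d$. We let $\iota$ be the average of the
$\iota_\tau$.

None of $h$, $\nu$, $\iota$ changes when $F$ is enlarged. For $F = \Q_p$ they
are the invariants of \cite{CS}.

\paragraph{Elementary divisors}

Let $X$ be an invertible matrix over a field with a real valuation $w$. We
write $\ed_w(X)$ for the increasing vector of valuations of its elementary
divisors. Thus $P_{\ed_w(X)}(k)$ is the least valuation of a $k \times k$
minor of $X$. For a discrete valuation one has the Lidskii inequality (see
\cite[\S\S 1--3]{Fu})
\begin{equation}
\label{eq:lidskii}
\ed_w(XY) - \ed_w(X) \preceq \ed_w(Y).
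\end{equation}
We shall also use that $x \preceq y$ and $x' \preceq y'$ imply
$x + x' \preceq y + y'$ when $y$ and $y'$ are increasing.

\subsection{Kisin modules and their connection}
\label{subsec:kisin}

Let $W = W(\kk)$, let $\pi$ be a uniformiser of $K$ with Eisenstein
polynomial $E(u) \in W[u]$, and let $K_\infty = K(\pi^{1/p^\infty})$. The
ring $\gS_F = W[[u]] \otimes_{\Z_p} \O_F$ has an $\O_F$-linear Frobenius
$\varphi$ with $\varphi(u) = u^p$. When $\kk$ is algebraically closed,
$\gS_F = \prod_\tau \O_\tau[[u]]$, where the $\O_\tau$ are complete discrete
valuation rings permuted cyclically by $\varphi$. We put $\partial = d/du$
and $\theta = u \partial$.

A \emph{Kisin module} of height $r$ is a finite free $\gS_F$-module $\gM$
with a semilinear map $\varphi$ whose matrix $A$ is such that $E^r A^{-1}$
has entries in $\gS_F$. We use the following results of Kisin
\cite[1.2.15, 1.3.8, 1.3.15, 2.1.5, 2.1.15]{Ki} and Liu \cite{Li}.
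Coefficients are carried along by functoriality.

\begin{itemize}
\item[(a)] A stable lattice $T$ in a semi-stable representation with weights
in $[0,r]$ has an associated Kisin module of height $r$. The \'etale
$\varphi$-module defined by $\bar A$ is that of $T/\m_F T$ restricted to
$G_{K_\infty}$.

\item[(b)] The matrix $A(0)$ gives the Frobenius of the filtered
$(\varphi,N)$-module. The Hodge--Tate weights at the various embeddings are
the exponents of the elementary divisors of the components of $A$ at the
various roots of $E$.

\item[(c)] There is a matrix $\Omega$, analytic on the open unit disc except
for at most simple poles at the zeros of the $\varphi^n(E)$, $n \geq 0$, such
that
\begin{equation}
\label{eq:conn}
\Omega A + \theta A = p A\, \varphi(\Omega).
\end{equation}
Up to sign, $\Omega(0)$ is the monodromy operator. Conversely, a Kisin module
admitting such an $\Omega$ with $\Omega(0) = 0$ comes from a
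$G_{K_\infty}$-stable lattice in a crystalline representation, and the
descriptions in (a) and (b) still apply.

\item[(d)] If $r < p-1$ and $T$ is $G_K$-stable, the base change
$S \otimes_\varphi \gM$ to Breuil's ring $S$ is a strongly divisible lattice,
stable under monodromy. In particular the nilpotent matrix
$N = p\,\varphi(\Omega(0))$ is integral.
\end{itemize}

Since $K_\infty/K$ is totally wildly ramified, the \'etale $\varphi$-module
in (a) determines $\iota$. By the Brauer--Nesbitt theorem this remains true
for a lattice which is only $G_{K_\infty}$-stable. For a well chosen lattice,
$\iota$ is visible at once.

\begin{lemma}
\label{lem:monomial}
Suppose $er < p-1$ and $\kk$ algebraically closed. After enlarging $F$, one
can choose $T$ and a basis of $\gM$ so that each $\bar A_\tau$ is a monomial
matrix whose nonzero entries are the $u^{e \iota_{\tau,j}}$,
$1 \leq j \leq d$.
\end{lemma}

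\begin{proof}
After a ramified extension of $F$, there is a stable lattice with semi-simple
reduction. The character \eqref{eq:char} corresponds to the $\varphi$-module
with basis $(x_\sigma)$, where $\F'$ acts on $x_\sigma$ through $\sigma$ and
$\varphi(x_\sigma) = u^{i_{\sigma^p}} x_{\sigma^p}$. Hence the \'etale
$\varphi$-module of $\bar A$ also has a matrix $A'$ of the required shape,
say $\varphi(g) = \bar A^{-1} g A'$. By Caruso's theorem \cite{Ca}, all the
$i_\sigma$ are at most $er$. If $n$ is the least $u$-adic order of an entry
of $g$, we get $pn \geq n - er$, so $n \geq 0$. The same argument applies to
$g^{-1}$. Thus $g$ lifts to a change of basis of $\gM$.
\end{proof}

\section{Inequalities between the three polygons}
\label{sec:ineq}

Throughout this section $\kk$ is algebraically closed, $V$ is semi-stable
with weights in $[0,r]$, $er < p-1$, and $A$ is as in Lemma
\ref{lem:monomial}. The case $r = 0$ being trivial, we assume $r \geq 1$.

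\subsection{The connection on the circle $|u| = |\pi|$}

For a power series $f = \sum c_n u^n$, put
$$w(f) = \inf_n \Big(v(c_n) + \frac n e\Big).$$
This is a valuation on the ring of series for which it is not $-\infty$. The
polynomial $E$ is invertible in this ring, and $w(E) = 1$. For a matrix we
take the minimum over all entries and all $\tau$. Clearly
\begin{equation}
\label{eq:gain}
w\big(\varphi(f) - \varphi(f(0))\big) \geq w(f) + \frac{p-1} e.
\end{equation}

\begin{prop}
\label{prop:estimate}
Let $G = (AN - \theta A) A^{-1}$. Then $w(G) \geq -1$. If $V$ is crystalline
and $e \geq 2$, then $w(G) > -(1 - \frac 1 e)$.
\end{prop}

\begin{proof}
The matrices $\Xi = E\Omega$ and $\Delta = p\varphi(\Omega) - N$ are analytic
on the closed disc $v(u) \geq 1/e$, and \eqref{eq:conn} reads
$\Omega = G + A \Delta A^{-1}$. We may assume $\Omega \neq 0$. Put
$\delta = w(\Delta) - r$. By \eqref{eq:gain} and the hypothesis $er < p-1$,
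we have $\delta > w(\Xi)$.

Weierstrass division gives $\Delta = \Delta_0 + E^r \Delta_1$, where
$\Delta_0$ is a polynomial of degree $< er$, $w(\Delta_0) \geq \delta + r$
and $w(\Delta_1) \geq \delta$. In particular the coefficients of $\Delta_0$
have valuation $\geq \delta$. Write
$$\Xi = \Xi_0 + \Xi_1, \qquad
\Xi_0 = E\,(AN - \theta A + A\Delta_0)A^{-1}, \qquad
\Xi_1 = E A \Delta_1 (E^r A^{-1}).$$
The term $\Xi_1$ is analytic on the closed disc and
$w(\Xi_1) \geq 1 + \delta$. Hence $\Xi_0$ has no pole at the roots of $E$.
All coefficients of $E^r \Xi_0$ have valuation $\geq \min(0,\delta)$. As $E$
is distinguished, the same holds for $\Xi_0$. Therefore
$w(\Xi) \geq \min(0,\delta)$. Combined with $\delta > w(\Xi)$, this forces
$w(\Xi) \geq 0$ and $\delta > 0$. Since $w(A \Delta A^{-1}) \geq \delta$, we
obtain
$$w(G) \geq \min(w(\Xi) - 1, \delta) \geq -1.$$

Suppose now that $V$ is crystalline and $e \geq 2$. Then $N = 0$ and
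$\Xi(0) = 0$. The matrix $\Xi_0$ is integral with reduction
$-u^e (\theta \bar A) \bar A^{-1}$, which is divisible by $u^2$ because
$\bar A$ is monomial. So the coefficient of $u$ in $\Xi_0$ has positive
valuation. It follows that $w(\Xi) > 1/e$, which gives the second assertion.
\end{proof}

We fix a rational number $\epsilon \geq 0$ with $w(G) \geq -\epsilon$. We may
always take $\epsilon = 1$, and we may take $\epsilon < 1 - \frac 1 e$ when
$V$ is crystalline and $e \geq 2$.

\subsection{Constant lattices}

Fix $\tau$, and let $C$ be an algebraic closure of $\O_\tau[1/p]$. The
columns of the transpose $A_\tau^\tp$ span a submodule of $\O_\tau[[u]]^d$
containing $E^r \O_\tau[[u]]^d$. This submodule is generated by polynomial
vectors of degree $\leq er$, and by Nakayama's lemma we can extract a basis
from them. We obtain a matrix $B = A_\tau^\tp X$, with
$X \in \GL_d(\O_\tau[[u]])$, whose entries are polynomials of degree
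$\leq er$. Put
$$\gamma_\tau = \ed_w(B),$$
and let $h_\tau$ be the average of the $e$ vectors of Hodge--Tate weights
read off from $A_\tau$ at the roots of $E$.

\begin{lemma}
\label{lem:gamma}
We have $\gamma_\tau \preceq h_\tau$ for all $\tau$. If $\gamma_{\rm av}$ is
the average of the $\gamma_\tau$, then $\nu \preceq \gamma_{\rm av}$.
\end{lemma}

\begin{proof}
If $\mu$ is the vector of weights at a root $\varpi$ of $E$, every
$k \times k$ minor of $B$ vanishes at $\varpi$ to order at least $P_\mu(k)$.
As $w(u - \varpi) = 1/e$, this gives the first assertion; for $k = d$ the
cofactor is a unit of $\O_\tau[[u]]$, so there is equality. Next,
$v(f(0)) \geq w(f)$ for every $f$, so the $k \times k$ minors of $A_\tau(0)$
have valuation $\geq P_{\gamma_\tau}(k)$. The second assertion is now Mazur's
inequality for the $[\F:\F_p]$-th power of Frobenius, whose matrix is a
product of conjugates of the $A_\tau(0)$.
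\end{proof}

Let $\calR$ be the valuation ring of $w$ in the field $C(u)$. It is stable
under $\theta$, and $u/p^{1/e}$ is a unit in it. By a \emph{lattice} we mean
a free $\calR$-submodule of rank $d$ of $C(u)^d$. Set
$$\Lambda = \calR^d, \qquad M = B\Lambda, \qquad
\nabla = \theta - N_\tau^\tp.$$
We have $\nabla A_\tau^\tp = -A_\tau^\tp G_\tau^\tp$, hence
$w(B^{-1} \nabla B) \geq -\epsilon$. Thus
\begin{equation}
\label{eq:stable}
\nabla \Lambda \subset \Lambda, \qquad p^\epsilon\, \nabla M \subset M.
\end{equation}

\begin{deftn}
A lattice is \emph{constant} if it is spanned by vectors of $C^d$. It can
then be written $g\, p^\beta \Lambda$, with $g \in \GL_d(\O_C)$ and
$\beta \in \Q^d$ increasing.
\end{deftn}

The first of the next two lemmas produces constant vectors. The second shows
what constant lattices are good for.

\begin{lemma}
\label{lem:proj}
Let $N'$ be a nilpotent $m \times m$ matrix over $C$, and let
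$L \subset C(u)^m$ be an $\calR$-submodule stable under $\theta - N'$. If
$\sum_{n=0}^{p-1} f_n u^n \in L$ with $f_n \in C^m$, then $p^{n/e} f_n \in L$
for all $n$.
\end{lemma}

\begin{proof}
The vector $f_n u^n$ is killed by $(\theta - N' - n)^m$. The polynomials
$(x - n)^m$, $0 \leq n < p$, are pairwise comaximal in $\Z_p[x]$. So each
$f_n u^n$ is obtained from the sum by applying an element of
$\Z_p[\theta - N']$.
\end{proof}

\begin{lemma}
\label{lem:compare}
Let $M' = g\, p^\beta \Lambda$ be a constant lattice, and let
$\eta = \ed_w(p^{-\beta} g^{-1} B)$ be the position of $M$ relative to $M'$.
Then
$$\gamma_\tau \preceq \beta + \eta \qquad \text{and} \qquad
\iota_\tau - \beta \preceq \eta.$$
\end{lemma}

\begin{proof}
The matrix $B_1 = g^{-1} B$ has entries in $\O_C[u]$. A $k \times k$ minor
$f$ of $B_1$ with set of rows $I$ satisfies
\begin{equation}
\label{eq:minor}
w(f) \geq \sum_{i \in I} \beta_i + P_\eta(k),
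\end{equation}
with equality when $k = d$. This proves the first relation.

Let $\ord$ be the $u$-adic valuation in characteristic $p$, normalised by
$\ord(u) = 1/e$. For $f \in \O_C[u]$ we have $\ord(\bar f) \geq w(f)$.
Equality holds for $f = \det B_1$, which is a unit times a product of factors
$u - \varpi$ with $v(\varpi) = 1/e$. Consider the matrix
$Y = u^{-e\beta} \bar B_1$ over a field $\kk((u^{1/n}))$. By
\eqref{eq:minor}, $\ed_{\ord}(Y) \preceq \eta$. On the other hand
$\ed_{\ord}(\bar B_1) = \iota_\tau$ by Lemma \ref{lem:monomial}. We conclude
by applying \eqref{eq:lidskii} to the product $\bar B_1 = u^{e\beta} Y$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:bound}}

Let $M' = \sum_{n \geq 0} \nabla^n M$. This is the smallest $\nabla$-stable
$\calR$-module containing $M$. It is the analogue of the G\'erard--Levelt
lattice \cite{GL}, and $\epsilon$ plays the part of the Poincar\'e rank.
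Estimates of the following kind are classical in that setting; see Corel
\cite{Co}.

\begin{lemma}
\label{lem:saturation}
The module $M'$ is a constant lattice. The position $\eta$ of $M$ relative to
$M'$ satisfies $\eta_{k+1} - \eta_k \leq \epsilon$ for all $k$.
\end{lemma}

\begin{proof}
Let $\sum b_n u^n$ run through the columns of $B$. They have degree
$\leq er < p$. By Lemma \ref{lem:proj}, $M'$ contains the vectors
$p^{n/e} b_n$, hence also their images under the powers of $N_\tau^\tp$.
These finitely many constant vectors span a $\nabla$-stable module containing
$M$, so they span $M'$.

Choose a basis $(f_i)$ of $M'$ such that $(p^{\eta_i} f_i)$ is a basis of
$M$. We have $\eta_i \geq 0$. Write $\nabla f_j = \sum_i \omega_{ij} f_i$.
The stability of $M'$ and \eqref{eq:stable} give
$$w(\omega_{ij}) \geq \max(0,\ \eta_i - \eta_j - \epsilon).$$
Suppose that $s = \eta_{k+1} - \eta_k - \epsilon$ is positive. Then
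$w(\omega_{ij}) \geq s$ whenever $i > k \geq j$. So the lattice with basis
$f_1, \ldots, f_k, p^s f_{k+1}, \ldots, p^s f_d$ is $\nabla$-stable. It
contains $M$, because $s \leq \eta_{k+1}$. This contradicts the minimality of
$M'$.
\end{proof}

Apply Lemma \ref{lem:compare} to $M'$. Since
$\eta_{d-k+i} \leq \eta_i + (d-k)\epsilon$ for $1 \leq i \leq k$, we find
\begin{align*}
P_{\iota_\tau}(k) & \leq P_\beta(k) + \eta_{d-k+1} + \cdots + \eta_d \\
& \leq P_\beta(k) + P_\eta(k) + \epsilon\, k(d-k)
\ \leq \ P_{\gamma_\tau}(k) + \epsilon\, k(d-k).
\end{align*}
Averaging over $\tau$ and using Lemma \ref{lem:gamma}, we get
$P_\iota(k) \leq P_\nu(k) + \epsilon\, k(d-k)$. Both assertions of the
theorem follow from our choice of $\epsilon$. \qed

\subsection{Proof of the first part of Theorem \ref{theo:triples}}

We now assume that $V$ is regular and $der < p-1$, and we take
$\epsilon = 1$. Regularity implies that each $h_\tau - \rho$ is increasing
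and nonnegative. The conditions \eqref{eq:triple} are preserved by averaging
increasing vectors. So, by Lemma \ref{lem:gamma}, it is enough to find for
each $\tau$ an increasing $a$ with
$\gamma_\tau \preceq a + \rho \preceq h_\tau$ and
$\iota_\tau - a \preceq \rho$. We write $\gamma$ for $\gamma_\tau$.

\subsubsection*{First step: another constant lattice}

Define $\eta$ by $\eta_1 = 0$ and
$\eta_{k+1} - \eta_k = \min(1, \gamma_{k+1} - \gamma_k)$, and put
$\beta = \gamma - \eta$. Both vectors are increasing.

\begin{lemma}
\label{lem:refined}
We have $\iota_\tau - \beta \preceq \eta$.
\end{lemma}

\begin{proof}
Choose a basis $(f_i)$ of $\Lambda$ such that $(p^{\gamma_i} f_i)$ is a basis
of $M$. Let $M''$ be the lattice with basis $(p^{\beta_i} f_i)$. The position
of $M$ relative to $M''$ is $\eta$, so by Lemma \ref{lem:compare} it suffices
to show that $M''$ is constant. By \eqref{eq:stable}, the matrix
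$(\omega_{ij})$ of $\nabla$ in the basis $(f_i)$ satisfies
$$w(\omega_{ij}) \geq \max(0,\ \gamma_i - \gamma_j - 1)
\geq \beta_i - \beta_j.$$
Hence $M''$ is $\nabla$-stable, and so are its exterior powers.

By Gaussian elimination with pivots of least valuation, we can order the
columns $b_1, \ldots, b_d$ of $B$ so that
$w(b_1 \wedge \cdots \wedge b_k) = P_\gamma(k)$ for all $k$. This wedge
product is a polynomial of degree $\leq der < p$, and it belongs to
$\bigwedge^k M \subset p^{P_\eta(k)} \bigwedge^k M''$. By Lemma
\ref{lem:proj}, the latter module also contains its value at any $c \in C$
with $v(c) = 1/e$. As $\kk$ is infinite, we can choose $c$ so that these
values have valuation $P_\gamma(k)$ for all $k$. Let $(g_i)$ be a basis of
$\O_C^d$ adapted to the flag defined by $b_1(c), \ldots, b_d(c)$. Then
\begin{equation}
\label{eq:wedge}
p^{P_\beta(k)}\, g_1 \wedge \cdots \wedge g_k \in
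{\textstyle\bigwedge^k} M'' \qquad (1 \leq k \leq d).
\end{equation}

We now replace the $f_i$ by the $g_i$ one at a time, keeping $(f_i)$ a basis
of $\Lambda$ and $(p^{\beta_i} f_i)$ a basis of $M''$. Suppose $f_j = g_j$
for $j < k$, and write $g_k = \sum q_i f_i$ with $q_i \in \calR$. By
\eqref{eq:wedge}, $w(q_i) \geq \beta_i - \beta_k$ for $i \geq k$, and this is
obvious for $i < k$. Some $q_i$ with $i \geq k$ is a unit, and then
$\beta_i = \beta_k$. After exchanging $f_i$ and $f_k$, we may therefore
replace $f_k$ by $g_k$. At the end $M''$ has the constant basis
$(p^{\beta_i} g_i)$.
\end{proof}

\subsubsection*{Second step: construction of $a$}

Let $P_a$ be the greatest convex function on $\{0, \ldots, d\}$ lying below
$P_\gamma - P_\rho$. The function $P_{h_\tau} - P_\rho$ is convex and lies
below $P_\gamma - P_\rho$. Hence $\gamma \preceq a + \rho \preceq h_\tau$.

Put $\xi = \gamma - a$. The partial sums $\xi_1 + \cdots + \xi_k$ are at
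least $P_\rho(k)$, with equality when $k$ is $0$, $d$ or a break point of
$P_a$. At a break point $k$ this gives $\xi_{k+1} - \xi_k \geq 1$. At any
other $k$ we have $\xi_{k+1} - \xi_k = \gamma_{k+1} - \gamma_k$. It follows
that $\xi - \eta$ and $\xi$ are increasing, and that $\xi \preceq \rho$. By
Lemma \ref{lem:refined},
$$\iota_\tau - a = (\iota_\tau - \beta) + (\xi - \eta)
\preceq \eta + (\xi - \eta) = \xi \preceq \rho,$$
as required. \qed

\section{Crystalline representations with prescribed polygons}
\label{sec:constr}

From now on $K = \Q_p(\pi)$ and $E = u^e - p$, so that $\gS_F = \O_F[[u]]$.
We first reduce the construction of representations to a problem which no
longer involves Frobenius.

\subsection{A tool for producing crystalline representations}

\begin{deftn}
A \emph{model} of height $r$ is a matrix $B \in M_d(\O_F[[u]])$ with nonzero
determinant such that $E^r B^{-1}$ and $E B^{-1} \partial B$ have entries in
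$\O_F[[u]]$. Its \emph{weights} are the exponents of its elementary divisors
at the roots of $E$.
\end{deftn}

Equivalently, the columns of $B$ span a module which contains
$E^r \O_F[[u]]^d$ and is stable under $E\partial$. If $\det \bar B \neq 0$,
the two conditions may be checked after inverting $p$.

The next proposition says that a model is a good enough approximation to
condition (c). This principle underlies the local models of Le--Le
Hung--Levin--Morra \cite{LLLM} and of Bartlett \cite{Ba2}. We need a version
which leaves $B(0)$ unchanged.

\begin{prop}
\label{prop:lift}
Let $B$ be a model of height $r$, with $er < p-1$. There is
$Z \in 1 + u\,\m_F M_d(\O_F[u])$ such that $B^\tp Z$ is the Frobenius matrix
of a Kisin module coming from a crystalline representation. Its connection
satisfies $w(\Omega) \geq -1$.
\end{prop}

\begin{proof}
Put $A = B^\tp$. Let $\mathcal X$ be the set of matrices $\Omega$ over
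$F[[u]]$ with $\Omega(0) = 0$ and $w(\Omega) \geq -1$. It is complete for
$w$, and it contains $(\theta A) A^{-1}$ because $B$ is a model. For
$\Omega \in \mathcal X$, the matrix $\Psi = p \varphi(\Omega)$ is analytic on
the closed disc $v(u) \geq 1/e$, and $w(\Psi) > r$ by \eqref{eq:gain}.

Let $\rem$ denote the remainder on division by $uE^r$. It does not decrease
$w$. Since $er < p$, the operator $\theta$ is an isometric automorphism of
the space of polynomials of degree $\leq er$ without constant term. Hence the
equation
$$Z = 1 + \theta^{-1} \rem(Z \Psi)$$
has a unique solution, and $w(Z - 1) \geq w(\Psi) > r$. As $Z$ has degree
$\leq er$, it lies in $1 + u\,\m_F M_d(\O_F[u])$. Define
$$\Phi(\Omega) = \big(AZ\Psi - \theta(AZ)\big)(AZ)^{-1}
= -(\theta A) A^{-1} + A\,(Z\Psi - \theta Z)\,Z^{-1} A^{-1}.$$
By construction $uE^r$ divides $Z\Psi - \theta Z$. So the last term is
analytic on the closed disc, vanishes at $0$, and has valuation
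$\geq w(\Psi) - r > 0$. Thus $\Phi$ maps $\mathcal X$ to itself. Given a
second element $\Omega'$, we have $w(Z - Z') \geq w(\Psi - \Psi')$, whence
$$w\big(\Phi(\Omega) - \Phi(\Omega')\big) \geq w(\Psi - \Psi') - r
\geq w(\Omega - \Omega') + 1.$$

So $\Phi$ has a fixed point $\Omega$. It satisfies \eqref{eq:conn} for the
matrix $AZ$, and $E\Omega$ is analytic on the closed disc. On the annulus
$0 < v(u) < 1/e$ the matrix $AZ$ is invertible. Therefore \eqref{eq:conn}
extends $\Omega$ successively to the discs $v(u) \geq 1/(ep^n)$, with at most
simple poles at the zeros of the $\varphi^n(E)$. We conclude by (c).
\end{proof}

\begin{prop}
\label{prop:tool}
Let $B$ be a model of height $r$, with $er < p-1$. Suppose that the lattice
$\bar B\, \F[[u]]^d$ is spanned by the columns of an upper triangular matrix
with diagonal $u^\lambda$. Put $\mu = \ed_v(B(0))$. Let $\nu \in \Q^d$ be
increasing, with $|\nu| = |\mu|$ and $P_\nu(k) > P_\mu(k)$ for $0 < k < d$.
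Then, after enlarging $F$, there is a crystalline representation with the
weights of $B$, with slopes $\nu$, and for which $\iota$ is the increasing
rearrangement of $\lambda/e$.
\end{prop}

\begin{proof}
Multiplying $B$ on the right by an invertible matrix, we may assume that
$\bar B$ itself is upper triangular with diagonal $u^\lambda$. Now multiply
the $(i,j)$ entry by $p^{(j-i)s}$, with $s > 0$ rational and small. This is a
conjugation by a constant matrix. We obtain a model with the same weights and
with $\bar B = u^\lambda$. Its new vector $\mu$ still satisfies
$\nu \preceq \mu$.

Write $B(0) = g_1 p^\mu g_2$ with $g_1, g_2 \in \GL_d(\O_F)$. Let $X_0$ be
the matrix with first row $(c_1, \ldots, c_d)$, with ones on the subdiagonal
and zeros elsewhere. The characteristic polynomial of $p^\mu X_0$ is
$x^d - \sum_k c_k\, p^{\mu_1} \cdots p^{\mu_k} x^{d-k}$. Since
$\nu \preceq \mu$, we can choose the $c_k$ integral, with $c_d$ a unit, so
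that its roots have valuations $\nu$. Put $X = g_2^{-1} X_0 g_1^{-1}$ and
apply Proposition \ref{prop:lift} to the model $BX$. The representation
obtained has the required weights and slopes. Its Kisin module reduces to the
transpose of $u^\lambda \bar X$.

It remains to see that the tame inertia weights of this $\varphi$-module are
the $\lambda_i$. They depend only on the $\varphi$-module over $\F((u))$, not
on $K$. They are the same for all $\tau$, as the residue field is $\F_p$. Now
$0 \leq \lambda_i \leq er$, so $(u-p)^\lambda X$ is a model of height $er$
for the field $\Q_p$. By Proposition \ref{prop:lift}, the same
$\varphi$-module arises from a crystalline representation of $G_{\Q_p}$ with
weights $\lambda_i \in [0,p-2]$. The claim follows from \cite{FL}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:pairs}}

Put $\lambda = e\iota$ and $\alpha_i = \lambda_i - (e-1)(d-i)$. The
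$\alpha_i$ form a strictly increasing sequence of integers in $[0,r]$. Let
$H = (\alpha_i^{j-1})_{i,j}$ be their Vandermonde matrix. Since the
$\alpha_i$ are distinct modulo $p$, every $k \times k$ minor taken from the
first $k$ columns of $H$ is a unit. With $E_1 = E/(u - \pi)$, we set
$$B = (u-\pi)^\alpha \, H \, E_1^{\,\rho}.$$
Then
$$E B^{-1} \partial B = E_1 \cdot E_1^{-\rho}
\big(H^{-1} \diag(\alpha) H\big) E_1^{\,\rho}
+ (u-\pi)(\partial E_1) \diag(\rho).$$
This is integral, because $H^{-1} \diag(\alpha) H$ is a companion matrix and
so vanishes below the subdiagonal. Thus $B$ is a model of height $r$. Its
weights are $\alpha$ at $\pi$ and $\rho$ at the other roots of $E$.

The leading principal minors of $H$ are units, so $\mu = \ed_v(B(0))$ equals
$\frac 1 e(\alpha + (e-1)\rho)$. Hence
$$P_\mu(k) = P_\iota(k) - \Big(1 - \frac 1 e\Big) \sum_{i=1}^k (d + 1 - 2i)
= P_\iota(k) - \Big(1 - \frac 1 e\Big) k(d-k).$$
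Condition \eqref{eq:main} therefore says exactly that $P_\nu(k) > P_\mu(k)$
for $0 < k < d$.

The lower left minors of $H$ are units too, so $\bar H = b\, \sigma_0 b'$,
where $\sigma_0$ is the antidiagonal permutation matrix, $b$ is upper
unipotent and $b'$ is upper triangular. The matrix
$u^{-(e-1)\rho} b' u^{(e-1)\rho}$ lies in $\GL_d(\F[[u]])$. So $\bar B$ spans
the same lattice as $u^\alpha b\, u^{(e-1)\sigma_0 \rho}$, which is upper
triangular with diagonal $u^\lambda$. Proposition \ref{prop:tool} finishes
the proof. \qed

\subsection{Proof of the second part of Theorem \ref{theo:triples}}

In the preceding example, $\iota - \alpha/e$ is a vertex of a permutohedron
and the Hodge polygon is as high as it can be. We have to reach the other
points of the permutohedron, and also to lower the Hodge polygon.

\subsubsection*{First step: a degeneration in characteristic $p$}

In this step we work over $\kk = \bar\F_p$ and its extensions, and lattices
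are modules over power series in $u$. For a vector $m$ of power series, let
$\langle m \rangle$ be the module spanned by the $(u^e \partial)^j m$ for
$0 \leq j < d$.

Let $e \geq 2$, and let $0 \leq \alpha_1 < \cdots < \alpha_d$ be integers
with $\alpha_d + ed < p$. The operator $(u^e \partial)^j$ is $u^{(e-1)j}$
times a monic polynomial of degree $j$ in $\theta$. So for $m = u^\alpha f$,
the determinant of the generators of $\langle m \rangle$ is
\begin{equation}
\label{eq:det}
u^{|\alpha| + (e-1)|\rho|}
\Big( \prod_{i<j} (\alpha_j - \alpha_i) \prod_i f_i(0) + O(u) \Big).
\end{equation}
Thus $\langle m \rangle$ has colength $\ell = |\alpha| + (e-1)|\rho|$ if and
only if no $f_i(0)$ vanishes.

\begin{lemma}
\label{lem:degen}
Let $\lambda = \alpha + \sigma_1 \rho + \cdots + \sigma_{e-1} \rho$, where
the $\sigma_l$ are permutations. There are $g \in \GL_d(\kk)$ and
$f \in \kk[t,t^{-1}][u]^d$, with all $f_i$ nonzero at $u = 0$, such that
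$\langle u^\alpha f \rangle$ tends to $g\, u^\lambda \kk[[u]]^d$ as
$t \to 0$.
\end{lemma}

The degeneration of a product of flag varieties used in the proof, and the
count of dimensions, are adapted from Bartlett \cite{Ba2,Ba3}; compare also
\cite{LLLM}.

\begin{proof}
Let $Q$ be the Quot scheme of submodules of colength $\ell$ in $\kk[u]^d$.
Given $z \neq 0$ and $g_0, \ldots, g_{e-1} \in \GL_d(\kk)$, consider the
submodule which is spanned locally by $g_0 u^\alpha$ at $0$, by
$g_l (u - lz)^\rho$ at $lz$ for $1 \leq l < e$, and is everything elsewhere.
For fixed $z$, these submodules are parametrised by a product of $e$ full
flag varieties. Take the closure of this family in $Q \times \mathbb A^1$,
and let $Y$ be its fibre at $z = 0$. Then $Y$ has pure dimension $e|\rho|$.
Taking $g_0 = 1$ and $g_l = \sigma_l$, we see that it contains
$u^\lambda \kk[[u]]^d$.

By passage to the limit, every $L \in Y$ contains $u^{p-1} \kk[[u]]^d$ and is
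stable under $u^e \partial$. As the flag variety is proper, $L$ is also
contained in $g\, u^\alpha \kk[[u]]^d$ for some $g \in \GL_d(\kk)$.

We claim that, outside a subset of dimension $< e|\rho|$, every $L \in Y$ has
the form $\langle m \rangle$. Let $\kappa_1 \leq \cdots \leq \kappa_d < p$ be
the exponents of the elementary divisors of $L$. Then $L$ is spanned by a
matrix $g\, U u^\kappa$, where $g$ runs over a flag variety of dimension
$\leq |\rho|$ and $U$ is lower unipotent. The entries $y_{ij}$ ($i > j$) of
$U$ are polynomials of degree $< \kappa_i - \kappa_j$ without constant term.
The matrix of $u^e \partial$ in this basis is
$$\Theta = u^{-\kappa} (u^e U^{-1} \partial U) u^\kappa
+ u^{e-1} \diag(\kappa).$$
The $(i,j)$ entry of $U^{-1} \partial U$ is $\partial y_{ij}$ plus terms
involving entries closer to the diagonal. So the integrality of $\Theta$
determines recursively the coefficients of $y_{ij}$ of degree
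$\leq \kappa_i - \kappa_j - e$. At most $e-1$ free coefficients remain in
each $y_{ij}$, which gives at most $e|\rho|$ parameters in total.

This number drops if some $\kappa_{j+1} - \kappa_j$ is less than $e$.
Otherwise, $\Theta_{j+1,j}(0)$ is a nonzero multiple of one of the free
coefficients, so its vanishing also lowers the dimension. Outside these loci,
$\Theta(0)$ is strictly lower triangular with no zero on the subdiagonal. The
first basis vector $m$ is then cyclic for $u^e \partial$ on $L/uL$, and
$L = \langle m \rangle$. This proves the claim.

For such an $L$ we can write $m = g\, u^\alpha f$. By \eqref{eq:det}, no
$f_i(0)$ vanishes, and we may take for $f$ a polynomial of degree $\leq p$.
Thus $u^\lambda \kk[[u]]^d$ lies in the closure of the image of the morphism
$(g,f) \mapsto g \langle u^\alpha f \rangle$. It is therefore the limit of
the image of a point $(g,f)$ with values in $\kk((t))$. Write $g = g_0 b$,
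with $g_0 \in \GL_d(\kk[[t]])$ and $b$ upper triangular. Replacing $f$ by
$u^{-\alpha} b\, u^\alpha f$, we may assume $b = 1$. Then
$\langle u^\alpha f \rangle$ tends to $g_0(0)^{-1} u^\lambda \kk[[u]]^d$. By
continuity, truncating the coefficients of $f$ at a high power of $t$ does
not change this limit.
\end{proof}

\subsubsection*{Second step: a family of models}

We may assume $d \geq 2$. The quadruples $(h,\nu,\iota,a)$ in the definition
of $\Sigma$ form a rational polyhedron, so it is enough to treat a rational
one. Moving $\nu$ slightly towards the constant vector with the same sum, we
may also assume
\begin{equation}
\label{eq:strict}
P_\nu(k) > P_{a+\rho}(k) \qquad (0 < k < d).
\end{equation}
Since $a \preceq h - \rho$, we can write
$a = \sum_{\sigma \in S_d} c_\sigma\, \sigma(h - \rho)$, with rational
$c_\sigma \geq 0$ of sum $1$. We let $e \geq d!$ tend to infinity through
integers for which all the vectors $e c_\sigma (h - \rho)$ are integral. For
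each $e$ we take $p$ sufficiently large, and then $F$ sufficiently large. The
constants implied by $O(\cdot)$ below are independent of $e$ and $p$.

We attach weights $\mu_\varpi$ to the roots $\varpi$ of $E$ as follows.
Choose distinct roots $\pi_\sigma$, one for each $\sigma \in S_d$, and give
$\pi_\sigma$ the weights $\mu_\sigma = \rho + e c_\sigma (h - \rho)$. Give
all other roots the weights $\rho$. These weights are regular and their
average is $h$. Let $r$ be the largest of them. The polynomial
$$Q_i = u^{i-1} \prod_\sigma (u - \pi_\sigma)^{(\sigma \mu_\sigma)_i}
\qquad \text{has degree} \qquad
\alpha_i = e a_i + (i-1) + \tfrac 1 2\, d!\,(d-1).$$
The $\alpha_i$ are strictly increasing. Since $\iota - a \preceq \rho$, we
can choose permutations $\sigma_l$ such that
$$\lambda = \alpha + \sigma_1 \rho + \cdots + \sigma_{e-1} \rho
= e\iota + O(1).$$
Let $g$ and $f$ be given by Lemma \ref{lem:degen}. Lift $f$ to
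$\O_F[t,t^{-1}][u]^d$ and put $m = (Q_i f_i)_i$, so that
$\bar m = u^\alpha \bar f$.

For each root $\varpi$ there is $g_\varpi \in \GL_d(F(t))$ such that
\begin{equation}
\label{eq:local}
m \in g_\varpi\, (u - \varpi)^{\mu_\varpi}\, F(t)[[u - \varpi]]^d.
\end{equation}
Indeed, at $\pi_\sigma$ the permutation matrix $\sigma$ will do. At another
root, take any matrix such that, for every $j$, the span of its first $j$
columns contains the first $j$ Taylor coefficients of $m$.

Let $\tilde \O$ be the ring of integers of the completion of $F(t)$ for the
Gauss valuation. Its residue field is $\F(t)$. Let
$M \subset \tilde\O[[u]]^d$ be the module of vectors satisfying the $e$ local
conditions \eqref{eq:local}, with scalars extended to $\tilde\O[1/p]$. For
$c \in \bar F$ outside a finite set, define
$M_c \subset \O_{F(c)}[[u]]^d$ in the same way after setting $t = c$.

In both cases the quotient is killed by $E^r$ and is free of rank $e|h|$ over
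the ring of coefficients. Hence $M$ and $M_c$ are free of rank $d$. They are
stable under $E\partial$, because the $g_\varpi$ do not depend on $u$. So a
basis of $M_c$ is a model $B_c$ with weights $(\mu_\varpi)$.

\subsubsection*{Third step: the invariants of $B_c$ for small $v(c) > 0$}

\paragraph{The reduction}

The lattice $\bar M \subset \F(t)[[u]]^d$ has colength $e|h|$. It contains
$\langle u^\alpha \bar f \rangle$, whose colength is
$|\alpha| + (e-1)|\rho| = e|h| + d!\,|\rho|$. So the limit $L$ of $\bar M$ as
$t \to 0$ contains $g\, u^\lambda \F[[u]]^d$ with colength $d!\,|\rho|$. It
follows that $g^{-1} L$ is spanned by an upper triangular matrix with
diagonal $u^{\lambda'}$, where
$\lambda_i - d!\,|\rho| \leq \lambda'_i \leq \lambda_i$. In particular
$\lambda' = e\iota + O(1)$.

We claim that $\bar M_c = L$ when $v(c) > 0$ is small enough. The image of
$M$ in $(\tilde\O[u]/E^r)^d$ has Pl\"ucker coordinates $R_J \in \O_F[t]$, not
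all zero modulo $\m_F$. For all but finitely many $c$, the $R_J(c)$ are
Pl\"ucker coordinates for $M_c$. Let $t^s$ be the largest power of $t$
dividing all the $\bar R_J$. If $s\,v(c)$ is less than the valuation of a
uniformiser of $F$, the $c^{-s} R_J(c)$ are integral and reduce to the
$(t^{-s} \bar R_J)(0)$. These are the coordinates of $L$.

\paragraph{The value at $0$}

Choose $n$ such that $t^n f$ is a polynomial in $t$. The vectors
$c^n (E\partial)^j m|_{t=c}$ lie in $M_c$. Take those with $0 \leq j < k$,
keep their first $k$ coordinates, and set $u = 0$. The resulting determinant
is $c^{nk} E(0)^{k(k-1)/2}$ times the Wronskian of $m_1, \ldots, m_k$ at $0$.
Since $u^{i-1}$ divides $m_i$, this Wronskian is
$$\prod_{i=1}^k \Big( (i-1)!\; f_i|_{u=0,\,t=c}
\prod_\sigma (-\pi_\sigma)^{(\sigma\mu_\sigma)_i} \Big).$$
The Laurent polynomial $f_i|_{u=0}$ is nonzero modulo $\m_F$, so the
valuation of its value at $c$ tends to $0$ with $v(c)$. For $v(c)$ small
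enough, our determinant therefore has valuation $P_{a+\rho}(k) + O(1/e)$. It
is an integral linear combination of $k \times k$ minors of $B_c(0)$. Hence
$\mu = \ed_v(B_c(0))$ satisfies
$$P_\mu(k) \leq P_{a+\rho}(k) + O(1/e), \qquad |\mu| = |h| = |\nu|.$$

\medskip

By \eqref{eq:strict}, for large $e$ we may apply Proposition \ref{prop:tool}
to $\tilde g^{-1} B_c$, where $\tilde g \in \GL_d(\O_F)$ lifts $g$. We obtain
a regular crystalline representation whose triple is
$(h,\ \nu,\ \iota + O(1/e))$. As $r$ does not depend on $p$, we may require
$der < p-1$. This proves the theorem. \qed

\section{Two counterexamples with coefficients in $\Q_p$}
\label{sec:examples}

The questions of \cite{CS} concern $\Q_p$-representations. We now answer them
in exactly that setting.

\subsection{A $p$-divisible group of height $6$}

Take $p \geq 5$, $e = 2$ and $F = \Q_p(\varpi)$ with $\varpi^3 = p$. The
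matrix
$$B = \begin{pmatrix} \varpi & u \\ u & \varpi^2 \end{pmatrix}$$
has determinant $-E$, so it is a model of height $1$. Proposition
\ref{prop:lift} gives a crystalline representation with $h = (0,1)$ and
$\nu = (\frac 1 3, \frac 2 3)$. Since $\bar B$ is $u$ times a constant
matrix, $\iota = (\frac 1 2, \frac 1 2)$.

Regard this representation as a $\Q_p$-representation of dimension $6$. It
comes from a $p$-divisible group over $\Z_p[\sqrt p]$ by \cite[2.2.6]{Ki},
and $P_\iota(3) = \frac 3 2 > 1 = P_\nu(3)$.

\medskip

\noindent
{\it Remark.} Restriction of scalars also yields non-crystalline
counterexamples to the first question, starting from the two-dimensional
semi-stable representations of $G_{\Q_p}$ whose reductions were computed by
Guerberoff and Park \cite{GP}.

\subsection{A strongly divisible lattice of rank $3$}

Take $F = \Q_p$, $e \geq 3$ and $4e < p-1$. Put
$$y = u^{e+1} - (e+1)pu, \qquad q = u^{e-1}, \qquad z = (e-1)u^e + p,$$
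so that $\partial y = (e+1)E$ and $E^2 - qy = pz$. The vectors
$b_1 = (1,y,y^2)$, $b_2 = E^2(0,1,2y)$ and $b_3 = E^4(0,0,1)$ satisfy
$$E\partial b_1 = (e+1) b_2, \qquad
E\partial b_2 = 2(\partial E)\, b_2 + 2(e+1) b_3, \qquad
E\partial b_3 = 4 (\partial E)\, b_3.$$
They are therefore the columns of a model with weights $(0,2,4)$. Now form
the columns $pb_1$, $pb_2$ and $q^2 b_1 - q b_2 + b_3$, and divide the last
two rows by $p$. We obtain
$$B = \begin{pmatrix}
p & 0 & q^2 \\ y & E^2 & -qz \\ y^2 & 2yE^2 & pz^2
\end{pmatrix}.$$
These operations are invertible once $p$ is inverted, and $\det B = E^6$. So
$B$ is again a model with weights $(0,2,4)$. We read off that
$$B(0) = \diag(p, p^2, p^3) \qquad \text{and} \qquad
\bar B \equiv 0 \pmod{u^{e+1}}.$$

Let $\gM$ be the Kisin module given by Proposition \ref{prop:lift}, with
Frobenius matrix $A = B^\tp Z$, and let $\calM = S \otimes_\varphi \gM$. Up
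to sign, the monodromy of $\calM$ has matrix
$p\varphi(\Omega) = \frac p {\varphi(E)}\, \varphi(E\Omega)$. Its entries lie
in $S$, because $w(E\Omega) \geq 0$, $u^{pe}/p \in S$ and $\varphi(E)/p$ is a
unit of $S$. Thus $\calM$ is a strongly divisible lattice. It belongs to a
crystalline $\Q_p$-representation with $h = (0,2,4)$ and $\nu = (1,2,3)$.

Modulo $\mathrm{Fil}^4 S \cdot \calM$, the submodule $\mathrm{Fil}^4 \calM$
is spanned by the columns of $E^4 A^{-1}$. So the slopes of the Hodge polygon
of $\calM/p\calM$, as defined in \cite{CS}, are the exponents of the
elementary divisors of $\bar A$ divided by $e$. The smallest is
$1 + \frac 1 e > \nu_1$. This polygon therefore starts strictly above the
Newton polygon, which answers the second question. By \cite{CS} the tame
inertia polygon lies above the Hodge polygon of $\calM/p\calM$, so the same
representation also answers the first.

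\end{document}
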